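\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{float,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RB}{\mathrm{RB}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Weak Instruments, the Robust F-Statistic and the Smallest Attainable Bias of Instrumental Variables Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper determines how small weak-instruments bias can be made in the linear IV model, and which first-stage statistic measures it. The numbers of instruments and endogenous variables are arbitrary, as is the form of heteroskedasticity, clustering or serial correlation. With one endogenous variable, a closed-form modification of the GMMf estimator of \citet{W22} has a bias relative to OLS that equals $P(F_r\le1)$ divided by the same probability under irrelevant instruments, where $F_r$ is the robust F-statistic. This gives an exact weak-instruments test with critical values that do not depend on the covariance matrix. In general, we construct an estimator that has all moments, is efficient under strong instruments, and has relative bias at most $\exp\{-d^2/2+O(d)\}$, uniformly over covariance matrices. Here $d^2$ is the robust Cragg--Donald concentration parameter, minimized over complex instead of real combinations of the endogenous variables. For every covariance matrix, no estimator with polynomially bounded second moments improves on the constant $1/2$. The complex combinations are needed: the usual robust Cragg--Donald parameter can diverge while every estimator with bounded mean squared error remains biased.
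\end{abstract}

\section{Introduction}

Applied researchers read a large first-stage F-statistic as evidence that most of the bias of OLS has been removed. \citet{SS97} and \citet{SY05} justified this for two-stage least squares (2SLS) with homoskedastic errors. Without homoskedasticity the link breaks down, and \citet{A18} gave designs in which 2SLS performs badly at very large values of the robust F-statistic $F_r$. \citet{W22} traced this failure to the estimator. He proposed the GMMf estimator, which weights the moments by their first-stage covariance matrix, and showed that the Stock--Yogo bias critical values carry over to $F_r$ and GMMf under a proportionality condition on the covariances. For general covariances, the available tests are those of \citet{MOP13} for 2SLS and LIML, \citet{W25} for linear GMM estimators including GMMf, and \citet{LM25} for 2SLS with several endogenous variables. Each concerns given estimators and replaces their bias by the approximation of \citet{N59}.

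This leaves open how much of the OLS bias a given first stage allows one to remove. \citet{HP15} showed that it cannot be removed entirely. \citet{AA17} obtained unbiased estimators when the sign of the first stage is known, at the price of an infinite variance with one instrument. Without such knowledge, the corrections of \citet{N59} and \citet{F77} remove the leading term of an expansion in the inverse of the concentration parameter $\mu^2$, and \citet{Sp17} and \citet{AM26} improve on 2SLS in bias and in mean squared error respectively. One special case suggests that much more is possible. With two instruments and homoskedastic errors, the relative bias of 2SLS is $e^{-\mu^2/2}$, see \citet{SW18}.

We show that this rate is the general answer, once instrument strength is measured correctly. Section \ref{sec:model} sets out the model and defines the measure, $d^2$. It reduces to the noncentrality parameter of $kF_r$ with one endogenous variable and $k$ instruments, and to the Stock--Yogo minimum eigenvalue under homoskedasticity. Our main result is that, for every covariance matrix and any numbers of instruments and endogenous variables,
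\begin{equation}\label{eq:main}
\min_{\widehat\beta}\ \limsup_{d\to\infty}\ \frac{\log(\text{bias of }\widehat\beta\text{ relative to OLS})}{d^2}=-\frac12 ,
\end{equation}
where the minimum is over all estimators with polynomially bounded second moments. The minimum is attained by an estimator that is efficient under strong instruments.

Section \ref{sec:one} treats one endogenous variable, where the estimator and its exact bias have simple closed forms. Section \ref{sec:many} treats the general case. Section \ref{sec:lower} gives the lower bounds, and shows that $d^2$ cannot be replaced by the usual robust Cragg--Donald parameter. The resulting weak-instruments tests are in Section \ref{sec:test}, and all proofs are in the Appendix.

We use several ideas from elsewhere. Adding imaginary noise to remove bias goes back to \citet{St89}, see also \citet{SND05}. The identity behind our general construction is a Gaussian case of the weighted formulas of \citet{BA82}, used for division as in \citet{B83}. The sharp lower bound is a local form of the uncertainty principle of \citet{H33}. A gap between real and complex distances to singularity is familiar from the study of stability radii in control theory.

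\section{Model, Relative Bias and First-Stage Statistics}\label{sec:model}

There are $p$ endogenous variables and $k\ge p$ instruments. With exogenous controls partialled out,
\[
y=X\beta+u,\qquad X=Z\Pi_n+V,\qquad \Pi_n=\Pi_*/\sqrt n .
\]
Let $\widehat b$ be the OLS estimator, $b$ its probability limit, and $\delta=\beta-b$. Under the usual weak-instruments conditions, as in \citet{MOP13},
\[
\left(n^{-1/2}Z'(y-X\widehat b),\ n^{-1/2}Z'X\right)\overset{d}{\to}(\xi,\widehat\Pi),
\]
where $(\xi,\widehat\Pi)$ is jointly normal with mean $(\Pi\delta,\Pi)$ and $\Pi=E[z_iz_i']\Pi_*$. Its covariance matrix is consistently estimated using the residuals from the regressions of $y-X\widehat b$ and $X$ on $Z$.

All results below concern this limit experiment. The constant $b$ and the covariance matrix are known, the latter is any positive definite matrix, and the parameters are $\beta\in\R^p$ and $\Pi$ of rank $p$. As in \citet{SY05}, bias therefore refers to the mean of the limiting distribution.

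Let $m=kp$ and $\Omega=Var(\mathrm{vec}\,\widehat\Pi)$, and standardize the first stage as
\[
x=\Omega^{-1/2}\mathrm{vec}\,\widehat\Pi\sim N(\theta,I_m).
\]
For $z\in\C^m$ define $\Pi(z)$ by $\mathrm{vec}\,\Pi(z)=\Omega^{1/2}z$, so that $\widehat\Pi=\Pi(x)$ and $\Pi=\Pi(\theta)$. Write
\[
\Sigma=Var\begin{pmatrix}\xi\\x\end{pmatrix},\qquad C=Cov(\xi,x),\qquad \Lambda=Var(\xi-Cx).
\]
Under homoskedasticity $C=0$. For $p=1$, $C=0$ is exactly the condition under which \citet{W22} obtained the Stock--Yogo bias critical values for GMMf. A prime denotes the transpose, a star the conjugate transpose, $|\cdot|$ the Euclidean norm and $\|\cdot\|$ the operator norm.

The relative bias of an estimator $\widehat\beta$ is
\[
\RB(\theta)=\sup_{\beta\ne b}\frac{|E\widehat\beta-\beta|}{|b-\beta|},
\]
and is infinite if the mean does not exist. Weighted norms, such as that of \citet{SY05}, are covered by a linear transformation of $X$. We call an estimator \emph{moderate} if, for some constants $A$ and $N$,
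\[
E|\widehat\beta-b|^2\le A(1+|\theta|+|\delta|)^N\quad\text{for all parameter values.}
\]

Our measure of instrument strength is the distance to the set of complex first stages with deficient rank,
\[
d(z)=\min_{w\in\V}|z-w|,\qquad \V=\{w\in\C^m:\ \mathrm{rank}\,\Pi(w)<p\}.
\]
The set $\V$ is the union over $\gamma\ne0$ of the subspaces $\{w:\Pi(w)\gamma=0\}$. Projecting on each of these gives
\begin{equation}\label{eq:d}
d(\theta)^2=\min_{\gamma\in\C^p\setminus\{0\}}(\Pi\gamma)^*\left[(\gamma'\otimes I_k)\,\Omega\,(\bar\gamma\otimes I_k)\right]^{-1}(\Pi\gamma).
\end{equation}
If $\gamma$ is restricted to be real, (\ref{eq:d}) becomes the population version $d_{\R}(\theta)^2$ of the robust rank statistic of \citet{CD97}. We therefore call $d(x)^2$ the complex Cragg--Donald statistic. For $p=1$ we have $d(x)^2=kF_r$ and $d(\theta)^2=\theta'\theta=\mu^2$. If $\Omega=\Sigma_v\otimes Q_{zz}$, then $d^2$ and $d_{\R}^2$ both equal the smallest eigenvalue of the concentration matrix $\Sigma_v^{-1}\Pi'Q_{zz}^{-1}\Pi$.

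\section{A Modified GMMf Estimator}\label{sec:one}

Let $p=1$, and transform the instruments so that $\Omega=I_k$. With $q=x'x=kF_r$, the GMMf estimator is $\widehat\beta_{gmmf}=b+x'\xi/q$. Let $g_k$ and $G_k$ be the density and distribution function of $\chi^2_k$, and define
\[
\psi(q)=\frac{1-G_k(q)}{2q\,g_k(q)}\quad\text{for }q\ge k,\qquad
\psi(q)=\frac{1-G_k(k)}{G_k(k)}\,\frac{G_k(q)}{2q\,g_k(q)}\quad\text{for }q<k.
\]
The modified estimator replaces $1/q$ by $\psi(q)$ and corrects for the covariance $C$,
\begin{equation}\label{eq:mod}
\widehat\beta_{mod}=b+\psi(q)\,(x'\xi-\mathrm{tr}\,C)-2\psi'(q)\,x'Cx .
\end{equation}

\begin{theorem}\label{th:one}
Let $p=1$. For every $k$, $\Sigma$, $\beta$ and $\theta$,
\begin{equation}\label{eq:exact}
E\widehat\beta_{mod}-\beta=r_k(\mu^2)\,(b-\beta),\qquad
r_k(\mu^2)=\frac{P\left(\chi^2_k(\mu^2)\le k\right)}{P\left(\chi^2_k\le k\right)}\le e^{-\mu^2/2+\mu\sqrt k}.
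\end{equation}
The weight satisfies $0<\psi\le\sqrt{\pi/(4k)}$, and $\widehat\beta_{mod}$ is moderate and has moments of all orders. If $\theta=t\theta_0$ with $\theta_0\ne0$ and $t\to\infty$, then $\widehat\beta_{mod}-\widehat\beta_{gmmf}=O_p(t^{-2})$.
\end{theorem}

The relative bias is thus the probability that $F_r$ falls below one, divided by the same probability when the instruments are irrelevant. It does not depend on $\beta$, on the direction of the first stage, or on the covariance matrix. In particular it is the same in the grouped-data designs of \citet{A18} as in a homoskedastic design with the same $k$ and $\mu^2$.

When $F_r>1$ the estimator has familiar special cases. For $k=2$ we have $\psi(q)=1/q$, so it equals GMMf if $C=0$. For $k=1$ it equals the estimator of \citet{AA17} with the sign of the first stage estimated. As (\ref{eq:mod}) is continuous in its arguments except at $q=k$, the feasible version with estimated $b$ and $\Sigma$ has (\ref{eq:mod}) as its weak-instruments limit.

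GMMf is in general inefficient under strong instruments. Appendix \ref{app:general} gives a term with mean zero that can be added to (\ref{eq:mod}) to make it efficient, leaving (\ref{eq:exact}) unchanged.

\section{Several Endogenous Variables}\label{sec:many}

Let $\Omega_u(\delta)=Var(\xi-\widehat\Pi\delta)$ be the variance of the structural moments. The upper bound in (\ref{eq:main}) is given by the next theorem.

\begin{theorem}\label{th:general}
For all $k\ge p\ge1$ there is a constant $K$, depending only on $k$ and $p$, with the following property. For every $\Sigma$ there is a moderate estimator $\widehat\beta_*$, with moments of all orders, such that:
\begin{enumerate}
\item[(i)] For all $\beta$ and $\theta$,
\[
E\widehat\beta_*-\beta=r(\theta)\,(b-\beta),\qquad |r(\theta)|\le K\exp\left\{-\tfrac12d(\theta)^2+3d(\theta)\right\},
\]
where the scalar function $r$ depends on the covariance matrix only through $\Omega$.
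\item[(ii)] If $\theta=t\theta_0$, $\Pi_0=\Pi(\theta_0)$ has rank $p$, $\beta$ is fixed and $t\to\infty$, then
\[
t(\widehat\beta_*-\beta)\overset{d}{\to}N\left(0,\ \left(\Pi_0'\Omega_u(\delta)^{-1}\Pi_0\right)^{-1}\right),
\]
with convergence of all moments.
\end{enumerate}
\end{theorem}

Because $r$ is a scalar, every linear combination of the coefficients has the same relative bias. The limit in (ii) is that of efficient two-step GMM, so there is no first-order cost under strong instruments.

The reason that complex first stages appear is the following. If we add to $x$ independent imaginary noise with the same variance, the total error becomes a circularly symmetric complex normal vector. Averaging a holomorphic function over such an error returns its value at the centre. Bias can then only come from the event that the perturbed first stage travels as far as a singularity, and that event has probability of about $e^{-d^2/2}$. With $k>p$ the usual left inverses of $\Pi$ are either not holomorphic or have singularities outside $\V$, and the work in the proof lies in getting round this uniformly in $\Omega$.

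The construction is explicit but too elaborate for routine use. A simple alternative has an exact bias in closed form. Transform the instruments so that the preferred weight matrix is the identity, and let
\[
\bar\sigma^2=\max\left\{Var(a'\widehat\Pi\gamma):\ a\in\R^k,\ \gamma\in\R^p,\ |a|=|\gamma|=1\right\}.
\]
For $0<\tau<1/2$ and a complex $k\times p$ matrix $W$, put $\Gamma_\tau(W)=\int_0^{\tau/\bar\sigma^2}e^{-sW'W}W'\,ds$. With $(\xi_1,x_1)\sim N(0,\Sigma)$ drawn independently of the data, define
\[
\widehat\beta_\tau=b+E\left[\Gamma_\tau\big(\Pi(x+ix_1)\big)(\xi+i\xi_1)\,\Big|\,\xi,x\right].
\]

\begin{proposition}\label{pr:exp}
For every $\Sigma$ the estimator $\widehat\beta_\tau$ is real and moderate, and
\[
E\widehat\beta_\tau-\beta=\exp\left(-\tau\,\Pi'\Pi/\bar\sigma^2\right)(b-\beta).
\]
Hence $\RB(\theta)=\exp\{-\tau\lambda_{\min}(\Pi'\Pi)/\bar\sigma^2\}$.
\end{proposition}

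If $\Omega$ has Kronecker form, the usual standardization gives $\RB=e^{-\tau d^2}$, which approaches the optimal exponent as $\tau\uparrow1/2$. For other $\Omega$ the exponent can be smaller.

\section{Lower Bounds}\label{sec:lower}

The first bound completes the proof of (\ref{eq:main}). It places no restriction on the form of the estimator.

\begin{theorem}\label{th:sharp}
For all $k\ge p\ge1$, every $\Sigma$ and every moderate estimator,
\[
\limsup_{d(\theta)\to\infty}\frac{\log\RB(\theta)}{d(\theta)^2}\ge-\frac12 .
\]
\end{theorem}

In particular $\widehat\beta_{mod}$ has the optimal exponent, and for $p=1$ the noncentrality of the robust F-statistic determines the attainable rate in every design.

Theorem \ref{th:sharp} concerns the worst first stages of a given strength. The second bound holds near every first stage, and so identifies $d$ as the relevant measure. Let $\varrho<1$ be the largest canonical correlation between $\xi$ and $x$, which is zero if $C=0$.

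\begin{theorem}\label{th:local}
There is an absolute constant $c_0$ with the following property. Fix $\Sigma$ and $\theta_0$ with $d_0=d(\theta_0)>0$. Let an estimator have finite mean squared error $s^2$ at $\theta=\theta_0$, $\beta=b$, and put
\[
K_0=1+s\max\left\{\|\Lambda^{-1/2}\Pi(z)\|:\ z\in\C^m,\ |z-\theta_0|\le3d_0\right\}.
\]
Then
\[
\sup_{|\theta-\theta_0|\le d_0/2}\RB(\theta)\ \ge\ \left[3K_0\exp\left\{\frac{9d_0^2}{1-\varrho^2}\right\}\right]^{-c_0}.
\]
\end{theorem}

The factor $K_0$ is free of units, and for a moderate estimator it grows at most polynomially when $\theta_0$ is scaled up. On the ball in the theorem, $d$ lies between $d_0/2$ and $3d_0/2$. Theorems \ref{th:general} and \ref{th:local} therefore show that, around every direction of the first stage, the logarithm of the smallest attainable relative bias is of exact order $-d^2$.

To see that real combinations are not enough, let $k=p=2$ and
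\[
\widehat\Pi=\Pi+e_0J+\varepsilon E_0,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
where $e_0$ and the entries of $E_0$ are independent standard normal. Such a covariance arises with clusters of two observations that share a first-stage shock. Let $\xi$ be independent of $\widehat\Pi$ with variance $I_2$, and take $\Pi(\theta_0)=I_2$. For a unit vector $\gamma$, the matrix in square brackets in (\ref{eq:d}) is $\varepsilon^2I_2+(J\gamma)(J\gamma)^*$. A real $\gamma$ is orthogonal to $J\gamma$, whereas $(1,i)'$ is an eigenvector of $J$. Hence
\[
d_{\R}(\theta_0)^2=\frac1{\varepsilon^2},\qquad d(\theta_0)^2=\frac1{1+\varepsilon^2}.
\]
Here $\varrho=0$ and $\|\Pi(z)\|\le\sqrt{1+\varepsilon^2}\,|z|$, so $K_0\le1+4s$. By Theorem \ref{th:local}, every estimator has relative bias at least $\{3e^9(1+4s)\}^{-c_0}$ in the supremum over a ball on which $d_{\R}\ge1/\varepsilon-1/2$. This bound does not depend on $\varepsilon$. As $\varepsilon\to0$ the robust Cragg--Donald statistic diverges, while no estimator with bounded $s$ has vanishing relative bias.

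\section{Testing for Weak Instruments}\label{sec:test}

Let the instruments be called weak if the relative bias is at least a tolerance $r_0\in(0,1)$. For $p=1$ the function $r_k$ decreases strictly from one to zero. For $\widehat\beta_{mod}$ the null hypothesis is therefore exactly $\mu^2\le\mu_0^2$, where $r_k(\mu_0^2)=r_0$. We reject when $kF_r$ exceeds the $1-\alpha$ quantile of $\chi^2_k(\mu_0^2)$. The rejection probability equals $\alpha$ at every point on the boundary of the null, for every covariance matrix.

Table \ref{tab:cv} compares the critical values with two existing sets. The Stock--Yogo values require homoskedasticity, or $C=0$ for GMMf. The Nagar values are those of the covariance-free test of \citet{W25}, which concerns the approximate bias of GMMf relative to a worst-case benchmark.

\begin{table}[H]
\caption{\label{tab:cv}Critical values for the first-stage F-statistic}
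\centering
\begin{tabular}{lcccc}
\hline
$k$ & 1 & 3 & 5 & 10\\
\hline
$\mu_0^2$ & 6.2 & 7.9 & 9.1 & 11.3\\
$\widehat\beta_{mod}$, exact bias, any covariance & 17.1 & 7.5 & 5.3 & 3.6\\
2SLS, Stock--Yogo & -- & 9.1 & 10.8 & 11.5\\
GMMf, Nagar bias, any covariance & 23.1 & 17.7 & 16.1 & 14.5\\
\hline
\end{tabular}

{\small Notes: $r_0=0.10$, $\alpha=0.05$. Values are rounded to one decimal.}
\end{table}

For general $p$, let $P$ be the orthogonal projection in $\C^m$ on the complement of $\{w:\Pi(w)\gamma=0\}$, where $\gamma$ attains the minimum in (\ref{eq:d}). Then $d(x)\le|Px|\le d(\theta)+|P(x-\theta)|$. The last term is a 1-Lipschitz function of a standard normal vector and has second moment $k$. By Gaussian concentration,
\[
d(x)-\sqrt k-\sqrt{2\log(1/\alpha)}
\]
is a lower confidence bound for $d(\theta)$ at level $1-\alpha$. With Theorem \ref{th:general}, a critical value for the complex Cragg--Donald statistic that depends only on $k$, $p$, $r_0$ and $\alpha$ therefore gives a valid weak-instruments test for $\widehat\beta_*$. We have not computed the constant $K$ that enters it.

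For $\widehat\beta_\tau$ the test is explicit. Let $\gamma$ be a unit eigenvector of $\Pi'\Pi$ for its smallest eigenvalue. Then $\lambda_{\min}(\widehat\Pi'\widehat\Pi)^{1/2}\le|\Pi\gamma|+|(\widehat\Pi-\Pi)\gamma|$, and $(\widehat\Pi-\Pi)\gamma$ has variance at most $\bar\sigma^2I_k$. A test of level $\alpha$ thus rejects when
\[
\lambda_{\min}(\widehat\Pi'\widehat\Pi)^{1/2}/\bar\sigma>\sqrt{\log(1/r_0)/\tau}+\sqrt{\chi^2_{k,1-\alpha}} .
\]

\section{Conclusions}

The smallest attainable bias relative to OLS decays like $e^{-d^2/2}$, whatever the error covariance, and this rate is compatible with finite moments and with efficiency under strong instruments. With one endogenous variable, $d^2$ is the quantity measured by the robust F-statistic. That statistic gives an exact weak-instruments test once GMMf is replaced by (\ref{eq:mod}). With several endogenous variables, the corresponding statistic is the robust Cragg--Donald statistic minimized over complex combinations.

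These results are about unconditional mean bias in the limit experiment, which is the criterion of the existing bias-based tests. They do not describe bias conditional on passing a pretest, and they do not rank estimators by mean squared error when the instruments are weak. Nor do they justify Wald tests, so confidence sets should still be obtained by identification-robust methods.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

A function is called \emph{tempered} if it is smooth in the real sense, and it and each of its derivatives have at most polynomial growth. We use the identity of \citet{S81}: if $Y\sim N(\eta,\Sigma)$ and $a$ is tempered or Lipschitz, then $E[(Y-\eta)a(Y)]=\Sigma E[\nabla a(Y)]$. The components of the operator $D=Y-\Sigma\nabla$ commute. Iterating the identity gives, for every polynomial $P$ and tempered $a$,
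\begin{equation}\label{eq:wick}
E[P(D)a(Y)]=P(\eta)\,E[a(Y)].
\end{equation}

\subsection{Proofs of Theorem \ref{th:one} and Proposition \ref{pr:exp}}

\begin{proof}[Proof of Theorem \ref{th:one}]
Let $h(q)=1\{q\le k\}/G_k(k)$. Both branches of the definition of $\psi$ state that $2qg_k(q)\psi(q)=\int_0^q(h-1)g_k$. Since $(2qg_k)'=(k-q)g_k$, we have for $q\neq k$
\begin{equation}\label{eq:ode}
(q-k)\psi(q)-2q\psi'(q)=1-h(q).
\end{equation}
A change of variables gives
\[
\psi(q)=\frac12\int_1^\infty s^{k/2-1}e^{-q(s-1)/2}\,ds\qquad(q\ge k).
\]
For $q\le k$, $\psi$ is a positive constant times the same integral over $(0,1)$. So $\psi$ is positive, Lipschitz and largest at $q=k$. Putting $s=e^v$ gives $\psi(k)\le\frac12\int_0^\infty e^{-kv^2/4}dv=\sqrt{\pi/(4k)}$. Putting $s=1+2v/q$ gives $\psi(q)=1/q+O(q^{-2})$ and $\psi'(q)=O(q^{-2})$ as $q\to\infty$. It follows that $g(x)=\psi(x'x)x$ is bounded and Lipschitz, and that $|\widehat\beta_{mod}-b|$ is at most a constant times $1+|\xi|$. This proves the statements on moments and on the distance to GMMf.

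By Stein's identity and (\ref{eq:ode}),
\[
\theta'E[g(x)]=E[x'g(x)-\mathrm{div}\,g(x)]=1-E[h(q)]=1-r_k(\mu^2).
\]
By Stein's identity again,
\[
E[g(x)'(\xi-\theta\delta)]=\sum_{i,j}C_{ij}E[\partial_jg_i(x)]=E[\psi(q)\,\mathrm{tr}\,C+2\psi'(q)x'Cx].
\]
Hence $E\widehat\beta_{mod}=b+(1-r_k)\delta$, which is the equality in (\ref{eq:exact}). On $\{q\le k\}$ the likelihood ratio $e^{\theta'x-\mu^2/2}$ is at most $e^{\mu\sqrt k-\mu^2/2}$, which gives the inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:exp}]
For $W=W_1+iW_2$ the Hermitian part of $W'W$ is $W_1'W_1-W_2'W_2$, so $\|e^{-sW'W}\|\le e^{s\|W_2\|^2}$. Also $\|\Pi(x_1)\|\le\bar\sigma|x_1|$. The integrand defining $\widehat\beta_\tau$ is therefore bounded by a polynomial times $e^{\tau|x_1|^2}$, which is integrable as $\tau<1/2$. So the estimator is moderate, and it is real because $(\xi_1,x_1)$ is symmetric.

The integrand is an entire function of $(\xi+i\xi_1,x+ix_1)$. The deviation of this vector from $(\Pi\delta,\theta)$ has a distribution that is invariant under multiplication by $e^{i\phi}$. Averaging over $\phi$ and using the mean value property gives $E\widehat\beta_\tau=b+\Gamma_\tau(\Pi)\Pi\delta$. Finally, $\Gamma_\tau(\Pi)\Pi=I_p-\exp(-\tau\Pi'\Pi/\bar\sigma^2)$.
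\end{proof}

\subsection{Two Lemmas}

In this subsection and the next, $K$ and $N$ denote constants that depend only on $k$ and $p$ and may change from line to line. The variety $\V$ is a linear image of the variety of $k\times p$ matrices of deficient rank. It is an irreducible cone, its dimension $j$ and degree $\ell$ depend only on $k$ and $p$, and its ideal is generated by the $p\times p$ minors of $\Pi(z)$, see \citet{BV88}.

The first lemma provides equations for $\V$ whose size varies slowly away from $\V$, uniformly in $\Omega$. Measuring distances to a variety by its Chow form is a standard device of elimination theory.

\begin{lemma}\label{le:chow}
There is a vector $f$ of at most $N$ homogeneous polynomials of a common degree, with zero set $\V$, such that
\begin{equation}\label{eq:slow}
|f(z)|\le K\left(1+\frac{|z-w|}{d(w)}\right)^N|f(w)|\qquad(z\in\C^m,\ w\notin\V).
\end{equation}
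\end{lemma}

\begin{proof}
Let $\overline\V$ be the projective closure of $\V$, and $\mathrm{Ch}$ its Chow form, see \citet[Chapter 3]{GKZ94}. This is an irreducible polynomial in the coefficients of $j+1$ affine functions on $\C^m$, homogeneous of degree $\ell$ in each. It vanishes exactly when the corresponding $j+1$ projective hyperplanes have a common point on $\overline\V$.

For $a=(a_0,\dots,a_j)\in(\C^m)^{j+1}$, let $P(z,a)$ be its value at the functions $v\mapsto a_i'(v-z)$. Let $f(z)$ be the vector of coefficients of the polynomial $a\mapsto P(z,a)$. Then $f=0$ on $\V$. Since $\V$ is a cone, multiplying all constant terms by the same nonzero number preserves the zero set of $\mathrm{Ch}$. So $\mathrm{Ch}$ is homogeneous in the constant terms, and $f$ is homogeneous.

Let $z,w\notin\V$, and let the $a_i$ be independent standard complex normal vectors. For $i=0,\dots,j+1$, let $P_i$ be the value of $\mathrm{Ch}$ when the hyperplanes with normals $a_0,\dots,a_{i-1}$ pass through $z$ and the others pass through $w$. A random hyperplane through a point outside $\overline\V$ almost surely misses any given point of $\overline\V$. Each hyperplane therefore almost surely lowers by one the dimension of what remains of $\overline\V$, and of its part at infinity. Thus $P_i\ne0$ almost surely, and in particular $f(w)\ne0$. Moreover, the $j$ hyperplanes other than the one with normal $a_i$ meet $\overline\V$ in a finite subset of $\V$.

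Condition on these $j$ hyperplanes. As a function of the remaining affine function $L$, $\mathrm{Ch}$ is a form of degree $\ell$ that vanishes exactly when $L$ vanishes at a point of that finite set. It therefore equals a nonzero constant times $\prod_{l=1}^{\ell}L(v_l)$, with $v_l\in\V$. As $E\log|a_i'v|=\log|v|+\text{const}$, the conditional mean of $\log|P_{i+1}/P_i|$ is
\[
\sum_{l=1}^{\ell}\log\frac{|v_l-z|}{|v_l-w|}\le\ell\log\left(1+\frac{|z-w|}{d(w)}\right).
\]
Summing over $i$ bounds $E\log|P(z,a)|-E\log|P(w,a)|$ by $j+1$ times the right-hand side.

For polynomials of bounded degree in a bounded number of variables, the mean of the log modulus over the unit torus differs from the log norm of the coefficients by a bounded amount \citep{M62}. Applying this on each torus and averaging over the radii gives $\big|E\log|P(z,a)|-\log|f(z)|\big|\le K$, and likewise at $w$. This proves (\ref{eq:slow}) for $z\notin\V$, and it is trivial for $z\in\V$.
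\end{proof}

The second lemma is the Gaussian case of the formula of \citet{BA82}, which we prove directly. Let $\zeta=\zeta_1+i\zeta_2$ with $\zeta_1,\zeta_2$ independent $N(0,I_m)$, and let $w=\theta+\zeta$.

\begin{lemma}\label{le:BA}
Let $Q:\C^m\to\C^m$ be tempered. Put $S=\zeta'Q(w)$ and $M_{ij}=2\,\partial Q_i/\partial\bar w_j$, and let $e_l$ be the sum of the principal $l\times l$ minors of $M$, with $e_0=1$. For every polynomial $\Phi$,
\[
\Phi(0)=E\sum_{l=0}^m(-1)^l\,\Phi^{(l)}(S)\,e_l .
\]
\end{lemma}

\begin{proof}
Write $\mathrm{adj}(I+tM)=\sum_lt^lT_l$, so that $T_0=I$ and $T_m=0$. Comparing coefficients in $(I+tM)\,\mathrm{adj}(I+tM)=\det(I+tM)I$, and in the formula for the derivative of the determinant, gives
\[
T_{l+1}+MT_l=e_{l+1}I,\qquad\mathrm{tr}(T_lM)=(l+1)e_{l+1}.
\]
The matrix $I+tM$ is the Jacobian of $\bar w+2tQ$ with respect to $\bar w$. The Piola identity for cofactors of a Jacobian, which uses only that derivatives commute, gives $\sum_i\partial(T_l)_{ij}/\partial\bar w_i=0$.

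Stein's identity takes the form $E[\zeta'h]=2E\sum_i\partial h_i/\partial\bar w_i$. Apply it to $h=\phi(S)T_lQ$ for a polynomial $\phi$, and note that $2\,\partial S/\partial\bar w_i=(\zeta'M)_i$. With $A_l=\zeta'T_lQ$ this gives
\[
E[\phi(S)A_l]=E\left[\phi'(S)(Se_{l+1}-A_{l+1})+(l+1)\phi(S)e_{l+1}\right].
\]
Write $\Phi(S)=\Phi(0)+S\phi_0(S)$ and take $\phi=\phi_0^{(l)}$. Then
\[
E\left[\phi_0^{(l)}(S)A_l+\phi_0^{(l+1)}(S)A_{l+1}\right]=E\left[\Phi^{(l+1)}(S)e_{l+1}\right].
\]
Multiply by $(-1)^l$ and sum over $l=0,\dots,m-1$. As $A_0=S$ and $A_m=0$, the left-hand side telescopes to $E\Phi(S)-\Phi(0)$, and the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:general}}\label{app:general}

\emph{Step 1: an approximate left inverse.} Let $\chi$ be the indicator of $\{d>3/2\}\subset\C^m$, convolved with a fixed smooth density supported in the open ball of radius $1/2$. Then $\chi=0$ on $\{d\le1\}$, $\chi=1$ on $\{d\ge2\}$, and the derivatives of $\chi$ have bounds that do not depend on $\Omega$. With $f$ from Lemma \ref{le:chow}, define
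\[
\sigma(w)=\chi(w)\frac{\overline{f(w)}}{|f(w)|^2},\qquad
Q_i(w,\theta)=\sigma(w)'\int_0^1(\partial_if)\big(\theta+t(w-\theta)\big)\,dt .
\]
Taking a fixed $z\notin\V$ in (\ref{eq:slow}) shows that $1/|f|$ has polynomial growth on $\{d\ge1\}$. So $\sigma$ is tempered, and $Q$ is a polynomial in $\theta$ with coefficients tempered in $w$. In the notation of Lemma \ref{le:BA}, $S=\sigma(w)'(f(w)-f(\theta))$, and hence
\[
1-S=1-\chi(w)+\sigma(w)'f(\theta).
\]
Lemma \ref{le:BA} with $\Phi(S)=(1-S)^{m+1}$ gives
\begin{equation}\label{eq:division}
1=E\left[\big(1-\chi(w)+\sigma(w)'f(\theta)\big)B\right],\qquad
B=\sum_{l=0}^m\frac{(m+1)!}{(m+1-l)!}(1-S)^{m-l}e_l .
\end{equation}

Each $f_l$ lies in the ideal generated by the maximal minors of $\Pi(z)$. By Cramer's rule there are $p\times k$ polynomial matrices $L_l$, homogeneous of degree $\deg f-1$, with $L_l(z)\Pi(z)=f_l(z)I_p$. For real $\theta$ define
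\[
r(\theta)=\Re E\big[(1-\chi(w))B\big],\qquad
\Gamma(\theta)=\Re E[A(w,\theta)],\qquad A=B\sum_l\sigma_l(w)L_l(\theta).
\]
Since $\Pi(\theta)$ is real, (\ref{eq:division}) gives
\begin{equation}\label{eq:left}
\Gamma(\theta)\Pi(\theta)=(1-r(\theta))I_p .
\end{equation}

\emph{Step 2: the bound on $r$.} If $d(w)\ge1$, then (\ref{eq:slow}) and Cauchy's estimates give
\[
|f(z)|+\|\nabla f(z)\|\le K(1+|z-w|)^N|f(w)|\qquad(z\in\C^m).
\]
In particular $\sigma$ and its first derivatives are bounded by $K/|f(w)|$. The integral in $Q$ is holomorphic in $w$, so the derivatives in $M$ fall only on $\sigma$. Therefore $|S|+\|M\|\le K(1+|\zeta|)^N$, and $|B|$ obeys a bound of the same form. If $d(w)<1$, then $S=0$ and $M=0$, so these bounds hold for all $w$.

The factor $1-\chi(w)$ vanishes unless $d(w)<2$, which requires $|\zeta|>d(\theta)-2$. As $|\zeta|^2\sim\chi^2_{2m}$, we obtain with $d=d(\theta)$
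\[
|r(\theta)|\le K\,E\left[(1+|\zeta|)^N1\{|\zeta|>d-2\}\right]\le K(1+d)^Ne^{-d^2/2+2d}\le Ke^{-d^2/2+3d}.
\]

\emph{Step 3: an estimator with this bias.} Write $A(w,\theta)=\sum_\alpha\theta^\alpha a_\alpha(w)$, a finite sum with tempered matrices $a_\alpha$. For real $x$ define the tempered functions
\[
\tilde a_\alpha(x)=E[a_\alpha(x+i\zeta_2)],\qquad\widehat\Gamma(x)=\Re\sum_\alpha(x-\nabla)^\alpha\tilde a_\alpha(x).
\]
When $x\sim N(\theta,I_m)$, the vector $x+i\zeta_2$ has the distribution of $w$. So (\ref{eq:wick}) gives $E\widehat\Gamma(x)=\Gamma(\theta)$. With $C_i$ the $i$th column of $C$, put
\[
\widehat\beta_0=b+\widehat\Gamma(x)\xi-\sum_{i=1}^m\partial_i\widehat\Gamma(x)\,C_i .
\]
By Stein's identity and (\ref{eq:left}), $E\widehat\beta_0=b+\Gamma(\theta)\Pi\delta=\beta+r(\theta)(b-\beta)$. Thus $\widehat\beta_0$ satisfies (i).

\emph{Step 4: strong instruments.} Take a cone around $\theta_0$ in $\R^m$ on which $d(x)\ge c|x|$ for some $c>0$. Write $O_s$ for a function whose derivatives of each order $l\ge0$ are $O(|x|^{s-l})$ on this cone as $|x|\to\infty$.

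Where $d(w)>2$ we have $\chi=1$. There $S$ and $M$ agree with functions that are homogeneous in $(w,\theta)$ under positive scaling, of degrees $0$ and $-2$. So $A$ is the sum of
\[
A^0(w,\theta)=(1-S)^m\sum_l\sigma_l(w)L_l(\theta)=\sum_\alpha\theta^\alpha a^0_\alpha(w),
\]
which has degree $-1$, and of homogeneous terms of degree at most $-3$.

Expand $a_\alpha(x+i\zeta_2)$ and its derivatives to second order in $\zeta_2$ on $\{|\zeta_2|\le c|x|/2\}$. The linear term has mean zero, and the complement of this event makes an exponentially small contribution. Hence $\tilde a_\alpha=a^0_\alpha+O_{-3-|\alpha|}$. Replacing a factor $x_i$ by $\partial_i$ lowers the order by two, and $S=0$ when $w=\theta$. Therefore
\[
\widehat\Gamma(x)=L(x)+O_{-3},\qquad L(x)=\Re\sum_l\frac{\overline{f_l(x)}}{|f(x)|^2}L_l(x),
\]
where $L$ is homogeneous of degree $-1$ and $L(x)\widehat\Pi=I_p$. Let $\mathcal E_t$ be the event that $(\xi,x)$ lies within $\epsilon t$ of its mean, for a small fixed $\epsilon>0$. Uniformly on $\mathcal E_t$,
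\begin{equation}\label{eq:b0}
\widehat\beta_0=b+L(x)\xi+O(t^{-2}).
\end{equation}

\emph{Step 5: efficiency.} Let $Y=(\xi',x')'$, $\widehat\delta=(\widehat\Pi'\widehat\Pi)^{-1}\widehat\Pi'\xi$ and $\Delta=\det(\widehat\Pi'\widehat\Pi)$, and define
\begin{align*}
H(Y)&=\left(\widehat\Pi'\Omega_u(\widehat\delta)^{-1}\widehat\Pi\right)^{-1}\widehat\Pi'\Omega_u(\widehat\delta)^{-1},\\
P(Y)&=\Delta\,\xi-\widehat\Pi\,\mathrm{adj}(\widehat\Pi'\widehat\Pi)\widehat\Pi'\xi,\\
a(Y)&=\chi(x)\,(H(Y)-L(x))/\Delta .
\end{align*}
The matrix $a$ is tempered, because $\Delta$ is bounded away from zero on the support of $\chi$ in $\R^m$, and $\Omega_u(\cdot)\ge\lambda_{\min}(\Sigma)I_k$. The vector $P$ is a homogeneous polynomial of degree $2p+1$ that vanishes at every mean vector $(\Pi(\theta)\delta,\theta)$ of the model. With $a_l$ the $l$th column of $a$, (\ref{eq:wick}) shows that
\[
U=\sum_{l=1}^kP_l(D)\,a_l(Y)
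\]
has mean zero at all parameter values. So $\widehat\beta_*=\widehat\beta_0+U$ satisfies (i). It is a tempered function of $Y$, and hence is moderate and has all moments.

On $\mathcal E_t$, for large $t$, $a$ is homogeneous of degree $-1-2p$. As $(H-L)\widehat\Pi=0$,
\[
U=aP+O(t^{-2})=(H-L)\xi+O(t^{-2}).
\]
Together with (\ref{eq:b0}) and $H\widehat\Pi=I_p$ this gives, uniformly on $\mathcal E_t$,
\[
t(\widehat\beta_*-\beta)=tH\,(\xi-\widehat\Pi\delta)+O(t^{-1}).
\]
Here $\xi-\widehat\Pi\delta\sim N(0,\Omega_u(\delta))$. The matrix $tH$ is bounded on $\mathcal E_t$ and converges in probability to $(\Pi_0'\Omega_u(\delta)^{-1}\Pi_0)^{-1}\Pi_0'\Omega_u(\delta)^{-1}$. The complement of $\mathcal E_t$ has exponentially small probability and $\widehat\beta_*$ has polynomial growth, so the complement contributes to no limiting moment. This proves (ii). \qed

\medskip
For $p=1$ and $\Omega=I_k$, $\widehat\beta_{mod}$ satisfies (\ref{eq:b0}) with $L(x)=x'/q$. Step 5 then shows that $\widehat\beta_{mod}+U$ is efficient and still has the bias (\ref{eq:exact}).

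\subsection{Proofs of Theorems \ref{th:sharp} and \ref{th:local}}

The vectors $\xi-Cx$ and $x$ are independent, with joint mean $\eta=(\Pi(\theta)\delta-C\theta,\theta)$. Measure such vectors by $|(a,z)|_\Lambda^2=a^*\Lambda^{-1}a+|z|^2$, and allow $\eta$ to be unrestricted. Suppose that $E_{\eta_0}|\widehat\beta-b|^2<\infty$ for one real $\eta_0$. Integration against the normal density then extends $\M(\eta)=E_\eta[\widehat\beta-b]$ to an entire function of $\eta$. Taking the modulus of the density and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:growth}
|\M(\eta)|\le e^{|\Im\eta|_\Lambda^2/2}\,E_{\Re\eta}|\widehat\beta-b|\le e^{|\eta-\eta_0|_\Lambda^2/2}\left(E_{\eta_0}|\widehat\beta-b|^2\right)^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Suppose that $\RB(\theta)\le e^{-cd(\theta)^2}$ whenever $d(\theta)$ is large, for some $c>1/2$. Constants in this proof may depend on $\Sigma$ and on the estimator.

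\emph{A direction normal to $\V$.} Choose a real $\theta_1$ such that $\Pi(\theta_1)$ has rank $p-1$, a real unit vector $\gamma$ with $\Pi(\theta_1)\gamma=0$, and a real $a\ne0$ with $a'\Pi(\theta_1)=0$. Scale $a$ so that $a'\Pi(z)\gamma=\nu'z$ with $|\nu|=1$. If $\theta_1+h\in\V$ and $h$ is small, then $\Pi(\theta_1+h)$ has a null vector $\gamma+\gamma_1$ with $|\gamma_1|=O(|h|)$. Multiplying by $a'$ gives $\nu'h=O(|h|^2)$. The point of $\V$ nearest to $\theta_1+s\nu$ has $|h|\le2|s|$, so
\[
d(\theta_1+s\nu)\ge|s|-O(s^2)\qquad\text{as }s\to0 .
\]

\emph{A curve in the model.} Choose a real $\nu_1$ with $\Pi(\nu_1)\gamma=C\nu$. For large $T$ and $z\in\C\setminus\{0\}$ put
\[
\theta_T(z)=T\theta_1+z\nu+\frac{z^2}{T}\nu_1,\qquad\delta_T(z)=\frac Tz\gamma .
\]
The corresponding mean vector is a polynomial in $z$,
\[
\eta_T(z)=\left(T\Pi(\nu)\gamma-TC\theta_1-\frac{z^2}{T}C\nu_1,\ \theta_T(z)\right)=\eta_T(0)+(0,z\nu)+O(|z|^2/T).
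\]
Since $d$ is homogeneous and 1-Lipschitz, $d(\theta_T(t))\ge|t|-O(T^{-1/3})$ for real $|t|\le T^{1/3}$. Define the entire function
\[
f_T(z)=1-\frac zT\,\gamma'\M(\eta_T(z)),\qquad f_T(0)=1 .
\]
For real $t$ with $1\le|t|\le T^{1/3}$, the definition of relative bias gives $|f_T(t)|\le\RB(\theta_T(t))$.

For $|z|\le T^{1/3}$ there is a real $t$ with $1\le|t|\le T^{1/3}$ such that $\Re\eta_T(z)$ lies within a bounded distance of $\eta_T(t)$. At that point $|\theta|+|\delta|=O(T)$. Also $|\Im\eta_T(z)|_\Lambda^2\le(\Im z)^2+O(1)$. Apply (\ref{eq:growth}) with $\eta_0=\eta_T(t)$ and use that the estimator is moderate. For some $N$ and all large $T$ we obtain
\begin{equation}\label{eq:hardy}
|f_T(z)|\le T^Ne^{(\Im z)^2/2},\qquad|f_T(t)|\le T^Ne^{-ct^2}
\end{equation}
for complex $z$ and real $t$ of modulus at most $T^{1/3}$. For bounded $t$ the second inequality follows from the first after increasing $N$.

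\emph{The bounds (\ref{eq:hardy}) are incompatible with $f_T(0)=1$.} The function
\[
u_T(z)=\frac{\log|f_T(z\sqrt{\log T})|}{\log T}+\frac{\Re(z^2)}2-N
\]
is subharmonic, and $u_T(0)=-N$. On the disc of radius $R_T=T^{1/3}/\sqrt{\log T}$ it satisfies $u_T(z)\le(\Re z)^2/2$. On the real diameter it satisfies $u_T(t)\le-(c-\frac12)t^2$.

Fix $z$ on the unit circle and off the axes. The map $v=z^2$ sends its quadrant of the disc onto a half-disc of radius $R_T^2$, and $u_T(z)$ is at most the integral of the boundary values against harmonic measure. The arc has harmonic measure $O(R_T^{-2})$ and $u_T\le R_T^2/2$ on it, so it contributes at most $O(1)$. On the diameter, $u_T\le0$ for $v<0$ and $u_T\le-(c-\frac12)v$ for $v>0$. As $T\to\infty$ the harmonic measure on the diameter increases to a Cauchy distribution, whose positive part has infinite mean. Hence $u_T(z)\to-\infty$.

Since $u_T\le1/2$ on the unit circle, Fatou's lemma shows that the average of $u_T$ over that circle tends to $-\infty$. This contradicts the sub-mean value inequality and $u_T(0)=-N$.
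\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Define the entire matrix function
\[
R(z)=I_p-\frac{\partial}{\partial\delta'}\M\big(\Pi(z)\delta-Cz,\ z\big)\Big|_{\delta=0}.
\]
For real $\theta$ with finite relative bias, the bias is at most $\RB(\theta)|\delta|$ in norm, and so $\|R(\theta)\|\le\RB(\theta)$. Let $w\in\V$ satisfy $|w-\theta_0|=d_0$, and let $\Pi(w)\gamma=0$ with $\gamma\ne0$. At $z=w$ the argument of $\M$ does not change when $\delta$ moves in the direction $\gamma$. Hence $R(w)\gamma=\gamma$ and $\|R(w)\|\ge1$.

Let $\eta_0=(-C\theta_0,\theta_0)$ and $|z-\theta_0|\le3d_0$. The largest eigenvalue of $I_m+C'\Lambda^{-1}C$ is $1/(1-\varrho^2)$, so the squared distance $\rho^2$ from $(-Cz,z)$ to $\eta_0$ is at most $9d_0^2/(1-\varrho^2)$. By (\ref{eq:growth}), $|\M|\le se^{(\rho+1)^2/2}\le se^{\rho^2+1}$ within unit distance of $(-Cz,z)$. Cauchy's estimate in the directions $(\Pi(z)v,0)$, $|v|=1$, then gives
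\[
\|R(z)\|\le M_0=3K_0\exp\left\{\frac{9d_0^2}{1-\varrho^2}\right\}.
\]

Let $\epsilon$ be the supremum in the theorem. We may assume that $\epsilon\le M_0$. Choose real orthonormal vectors $v_1,v_2$ whose span contains $\Re w-\theta_0$ and $\Im w$; if $m=1$ one vector is enough, and the argument below is applied once. The function
\[
u(z_1,z_2)=\log\|R(\theta_0+d_0z_1v_1+d_0z_2v_2)\|
\]
is subharmonic in each variable. It is at most $\log M_0$ when $|z_1|,|z_2|\le2$, and at most $\log\epsilon$ on $[-\frac13,\frac13]^2$. It is nonnegative at the point corresponding to $w$, which has $|z_1|,|z_2|\le1$.

Let $\omega>0$ be the minimum over the closed unit disc of the harmonic measure of $[-\frac13,\frac13]$, relative to the disc of radius 2 slit along that segment. This is an absolute constant. The two-constants theorem, applied first in $z_1$ for real $z_2$ and then in $z_2$, gives
\[
0\le\omega^2\log\epsilon+(1-\omega^2)\log M_0 .
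\]
The theorem follows with $c_0=\omega^{-2}-1$.
\end{proof}

\end{document}
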